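\documentclass[10pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{protocol}{Protocol}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Q}{\llbracket q\rrbracket}
\newcommand{\vx}{\underline{x}}
\newcommand{\vy}{\underline{y}}
\newcommand{\vm}{\underline{m}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{\underline{#1}:}}

\title{A short proof of efficient list-decoding at capacity\\ with minimal feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose an adversary may alter a fraction $\varrho<1-1/q$ of $n$ transmitted
$q$-ary symbols. Joshi, McMorrow, Zhang, Budkuley and Jaggi showed that public
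feedback of vanishing rate permits polynomial-time list-decoding at rate
$1-H_q(\varrho)-\eps$ with constant list size, for every $q\ge2$. We give a much
shorter proof. The transmitter sends values of a polynomial with a small rateless
code, the receiver returns fingerprints of his candidates, and the transmitter
then tells him which candidates were right. The analysis of the rate is a single
count of packets.

The parameters improve as well. The list size is $\cO(\eps^{-4})$, the feedback
rate is $\cO(\log\log n/\log n)$, the error probability is
$\exp(-\Omega(n/\log n))$, and the storage is $\cO(n\log n)$. Construction takes
time $n^{\cO(1/\eps)}$, and encoding and decoding take time $n^{\cO(1)}$ with an
absolute exponent. With full feedback the same protocol is deterministic and
never errs.
\end{abstract}

\section{Introduction}

We study a communication problem with four requirements:
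\begin{itemize}\itemsep0pt
\item The noise is adversarial, and the alphabet may be as small as binary.
\item The rate approaches the information-theoretic limit.
\item The receiver finds, in polynomial time, a constant-size list containing the message.
\item The feedback is public and has vanishing rate.
\end{itemize}
These were first met together in \cite{JMZBJ}. Our purpose is to reprove that
result by an elementary argument.

\head{Channels with random noise}
Two classical uses of feedback are relevant. In schemes of Weldon type
\cite{Weldon,OW}, each stage describes the noise that hit the previous stage. In
\emph{rateless} schemes, the transmitter prolongs a codeword until the receiver
has gathered enough evidence, as measured for instance by a log-likelihood ratio
\cite{Shulman,PPV}. The proof in \cite{JMZBJ} follows the first approach, and
ours follows the second.

\head{Adversarial channels with feedback}
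Rateless codes were adapted to arbitrarily varying noise in \cite{ESSG,SG}. In
particular, Sarwate and Gastpar \cite{SG} use codes whose prefixes are
list-decodable against a jammer who sees the codeword. Their scheme relies on a
secret shared key and on channel estimates supplied to the decoder, and we have
neither. The idea of letting the transmitter identify her message within the
receiver's list goes back to Ahlswede \cite{Ahlswede}. Gupta, Guruswami and Zhang
\cite{GGZ} implement it by feeding back only a short identifier of each
candidate. We borrow both the prefix codes and the identifiers.

\head{List-decoding for adversarial channels}
Random codes reach the list-decoding capacity $1-H_q(\varrho)$, but do not come
with efficient decoders. Over large alphabets, capacity is reached efficiently by
folded Reed--Solomon codes \cite{GR,KRSW} and, very recently, by Reed--Solomon
codes over prime fields \cite{BCPZZ,Jeronimo}. We need none of these results.
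Sudan's original algorithm \cite{Sudan}, at vanishing rate, is enough.

\head{List-decoding for adversarial channels with feedback}
The closest work, and the only earlier proof we know, is \cite{JMZBJ}. It runs a
Weldon recursion in which each stage is a Slepian--Wolf description of the
previous one. This requires estimates of the noise level, a bank of permutations,
seeded hash tables, a search over quantized noise levels, and a folded
Reed--Solomon termination code. Coupled recursions then show that the process
ends in time. We keep two of its ideas: brute force on pieces of logarithmic
length under a Reed--Solomon outer code, and a final low-rate transmission. The
ingredients listed above, and the recursions, are no longer needed.

\subsection{Our contributions and methods}

As usual, Alice transmits, Bob receives and James jams.

\smallskip\noindent\textbf{1. \underline{Full feedback setting}
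(Theorem~\ref{thm:full}, Section~\ref{sec:full})}

\noindent\textbf{(i) \underline{Packets}:}
The message is a polynomial $f$. A packet that begins at location $\alpha$
carries the value $f(\alpha)$. For \emph{every} location, Bob lists the values
that might have begun there, so he never needs to know where packets begin. Alice
prolongs a packet until its value appears in Bob's list. She then privately
\emph{ticks} that entry and begins another packet.

\noindent\textbf{(ii) \underline{An additive score}:}
We measure evidence by one fixed log-likelihood ratio. The whole transmission
scores at least $n(1-H_q(\varrho))$, and each packet absorbs little more than the
length of its value. So many packets are ticked, wherever James puts his errors.

\noindent\textbf{(iii) \underline{Sending the ticks}:}
Bob's lists have only $\cO(n/\log n)$ entries in all. The set of ticked entries
can therefore be written as a second polynomial $g$ of very low degree, which
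Alice sends by the same procedure. Bob list-decodes $g$, and each candidate for
$g$ yields at most one candidate for $f$.

\smallskip\noindent\textbf{2. \underline{Vanishing feedback setting}
(Theorem~\ref{thm:part}, Section~\ref{sec:part})}

\noindent
Alice uses feedback only to test whether her value equals an entry of a list.
Fingerprints of $\cO(\log\log n)$ symbols perform almost all of these tests
correctly, and the redundancy in $f$ and $g$ absorbs the exceptions.

\section{Model/Our Results}

\paragraph{Notational conventions.}
We write $\Q=\{0,\dots,q-1\}$ and $[j]=\{1,\dots,j\}$. Strings are underlined,
and $\vx_{1:j}$ is the prefix of $\vx$ of length $j$. The $q$-ary entropy is
$H_q(\varrho)=-\varrho\log_q\frac{\varrho}{q-1}-(1-\varrho)\log_q(1-\varrho)$,
and we put $C=1-H_q(\varrho)$. The parameters $q,\varrho,\eps$ are fixed while
$n\to\infty$. Implied constants may depend on them, except in list sizes and in
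exponents of $n$, where they are absolute.

\paragraph{Problem setup.}
The model is that of \cite{JMZBJ}. Alice holds $\vm\in\Q^k$ and sends $n$ symbols
of $\Q$, one at a time. James may change at most $\varrho n$ of them. He is
computationally unbounded, knows $\vm$, and sees the current symbol and
everything communicated before it. Bob sends noiseless public feedback, whose
times and lengths are fixed in advance. He may toss private coins, but there is
no shared randomness. At the end he outputs a list $\cL$. The rate is $k/n$, and
the feedback rate is the number of feedback symbols divided by $n-1$. \emph{Full}
feedback means that Alice learns each received symbol.

\begin{theorem}[Full feedback]\label{thm:full}
Let $q\ge2$, $0<\varrho<1-1/q$ and $0<\eps<1-H_q(\varrho)$. For all sufficiently
large $n$ there is a deterministic full-feedback scheme of rate at least
$1-H_q(\varrho)-\eps$ whose list has size $\cO(\eps^{-4})$ and always contains the
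message. It is constructed deterministically in time $n^{\cO(1/\eps)}$, needs
storage $\cO(n\log n)$, and is encoded and decoded in time $n^{\cO(1)}$.
\end{theorem}

\begin{theorem}[Minimal feedback]\label{thm:part}
Under the same hypotheses there is a scheme with the same rate, list size,
storage and running times, whose feedback has rate $\cO(\log\log n/\log n)$ and is
sent at $\cO(\eps^{-2})$ equally spaced times. For every message and every
strategy of James, the list contains the message with probability at least
$1-\exp(-\Omega(n/\log n))$.
\end{theorem}

Here storage is the size of the precomputed tables, as in \cite{JMZBJ}. The
working memory is $\cO(n^2)$. Our theorems imply Theorems~1 and~2 of
\cite{JMZBJ}, the latter for every value of its parameter $\eta>1$:

\begin{center}
\begin{tabular}{lll}
\toprule
 & \cite[Theorem 2]{JMZBJ} & Theorem~\ref{thm:part}\\
\midrule
List size & $\exp(\cO(\eps^{-3/2}\log^2(1/\eps)))$ & $\cO(\eps^{-4})$\\
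Feedback rate & $\cO(1/\sqrt{\log n})$ & $\cO(\log\log n/\log n)$\\
Error probability & $\cO(n^{-\eta})$ & $\exp(-\Omega(n/\log n))$\\
Storage & $\cO(n^{\eta+1}\log n)$ & $\cO(n\log n)$\\
Construction time & $n^{\cO(\eps^{-1}\log(1/\eps))}$ & $n^{\cO(1/\eps)}$\\
Decoding time & $n^{\cO(\eps^{-1}\log(1/\eps))}$ & $n^{\cO(1)}$\\
\bottomrule
\end{tabular}
\end{center}

Apart from elementary facts about primes, we quote only two textbook algorithms
over a prime field $\F$.
\begin{itemize}
\item[(A1)] \emph{Unique decoding} \cite{WB}. Given at least $d+2N$ points of
$\F^2$ with distinct first coordinates, at most one polynomial of degree $<d$
passes through all but at most $N$ of them. One linear system and one polynomial
division find it or show that there is none.
\item[(A2)] \emph{Root finding} \cite{RR}. Given a nonzero $Q\in\F[X,Y]$ and an
integer $d'$, all $g\in\F[X]$ of degree $<d'$ with $Q(X,g(X))=0$ can be found
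deterministically in time polynomial in $p$, $d'$ and $\deg Q$.
\end{itemize}

\section{Full feedback setting (Theorem~\ref{thm:full})}\label{sec:full}

\subsection{Choice of parameters}

We may take $\varrho$ rational: otherwise raise it to a rational that lowers $C$
by at most $\eps/2$, and halve $\eps$. Put $R=C-\eps$ and $k=\lceil nR\rceil$, and
choose the following.
\begin{center}
\begin{tabular}{ll}
\toprule
Parameter & Role\\
\midrule
$a=\lceil10/\eps\rceil$, \ $K=a^2$ & $K$ is the number of rounds\\
$p$, a prime in $(n,2n]$ & field size\\
$\ell=\lceil(\log_qp)/a\rceil$ & symbols per cell, so that $p\le q^{a\ell}$\\
$N=\lfloor n/(K\ell)\rfloor$ & cells per round\\
$d=\lceil k/\log_qp\rceil$ & number of coefficients of $f$\\
$d'=\lceil NK^2/\log_2p\rceil$ & number of coefficients of $g$\\
\bottomrule
\end{tabular}
\end{center}
Since $N\sim n/(a^2\ell)$ and $d\sim nR/(a\ell)$, we have
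\begin{equation}\label{eq:sizes}
N=\Theta(n/\log n),\qquad d=(aR+o(1))N,\qquad d'=o(N).
\end{equation}
Also $p^d\ge q^k$ and $p^{d'}\ge2^{NK^2}$. Conversion to base $p$ thus encodes
each message as a polynomial over $\F$ of degree $<d$, and each subset of a set of
size $NK^2$ as a polynomial of degree $<d'$. From now on $n$ is sufficiently
large.

\subsection{The score and two lemmas}

Let $W(y|x)$ be $1-\varrho$ if $y=x$ and $\varrho/(q-1)$ otherwise. The
\emph{score} of two strings of equal length is
\[
\sigma(\vx,\vy)=\sum_i\log_q\bigl(q\,W(y_i|x_i)\bigr).
\]
Each term is at most $1$. Since $\varrho<1-1/q$, an agreement scores more than a
disagreement. Hence the full transmitted and received strings, which disagree in
at most $\varrho n$ places, always satisfy
\begin{equation}\label{eq:total}
\sigma(\vx,\vy)\ge
n\Bigl(1+(1-\varrho)\log_q(1-\varrho)+\varrho\log_q\frac{\varrho}{q-1}\Bigr)=nC.
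\end{equation}

Let $\vx\in\Q^{K\ell}$ and $\vy\in\Q^{j\ell}$ with $j\le K$. Say that $\vx$
\emph{fits} $\vy$ if
\[
\sigma(\vx_{1:i\ell},\vy_{1:i\ell})\ge(a+1)\ell\qquad\text{for some }i\in[j].
\]
A word that fits $\vy$ also fits every extension of $\vy$. The next two lemmas
each have a one-paragraph proof, given in the appendix.

\begin{lemma}[Inner code]\label{lem:inner}
In deterministic time $n^{\cO(1/\eps)}$ one can construct a map
$c:\F\to\Q^{K\ell}$ such that, for every $j\in[K]$ and $\vy\in\Q^{j\ell}$, the
word $c(v)$ fits $\vy$ for at most $K$ values of $v$.
\end{lemma}

\begin{lemma}[Curve fitting]\label{lem:sudan}
Given at most $NK^2$ points of $\F^2$, at most $K^2$ polynomials of degree $<d'$
pass through $N$ or more of them. These polynomials can be found
deterministically in time $n^{\cO(1)}$.
\end{lemma}

\subsection{The protocol}

The protocol refers to a \emph{ticking rule}. This rule and the feedback that
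supports it are the only parts that differ between the two theorems.

\begin{protocol}\label{prot}\

\smallskip\noindent\textbf{Shared setup.}
Arrange the first $NK\ell$ channel uses into an array of \emph{cells}
$(r,t)\in[N]\times[K]$, each holding $\ell$ symbols. Column $t$ is transmitted in
\emph{round} $t$. The remaining channel uses, fewer than $K\ell$, carry zeros and
are ignored. Identify the $NK<p$ cells with distinct elements of $\F$.

\smallskip\noindent\textbf{Bob's table.}
Bob keeps a list $\Lambda_\alpha$, initially empty, for each cell $\alpha=(r,t)$.
After each round $t'\ge t$ he appends to it, in increasing order, every $v\in\F$
not yet listed such that $c(v)$ fits the string received in cells
$(r,t),\dots,(r,t')$. By Lemma~\ref{lem:inner}, $K$ \emph{positions} per list
suffice. The table therefore has $NK^2$ positions, and a filled position never
changes.

\smallskip\noindent\textbf{Encoding.}
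Alice holds a current polynomial $h$. Initially $h=f$, the polynomial encoding
$\vm$. In each round she does the following, omitting Steps 2 and 3 in round $K$.
\begin{enumerate}
\item \emph{Send.} In every row with no open packet, she opens one at the current
cell $\alpha$, with \emph{value} $h(\alpha)$. In every row, she then sends the
next $\ell$ symbols of $c(v)$, where $v$ is the value of the open packet.
\item \emph{Tick.} Bob updates his table and sends feedback. For each open packet,
opened at $\alpha$ say, the ticking rule either leaves the packet open, or ticks
one filled position of $\Lambda_\alpha$ and closes the packet.
\item \emph{Switch (once only).} If the number of ticks has now reached $d+2N$ for
the first time, she closes all open packets without ticking. She sets $h=g$,
where $g$ is the polynomial of degree $<d'$ encoding the set of positions ticked
so far.
\end{enumerate}

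\noindent\textbf{Decoding.}
Bob regards a position of $\Lambda_\alpha$ that holds $v$ as the point
$(\alpha,v)$. Using Lemma~\ref{lem:sudan}, he finds all $\hat g$ of degree $<d'$
that pass through at least $N$ points of his final table. Whenever $\hat g$
encodes a set of at least $d+2N$ filled positions from distinct lists, he applies
(A1) to those points. If this returns a polynomial that encodes a message, he
puts that message in $\cL$.
\end{protocol}

In every execution $|\cL|\le K^2=\cO(\eps^{-4})$.

\subsection{Counting packets}

Call a tick \emph{false} if the ticked position holds something other than the
value of the packet.

\begin{proposition}\label{prop}
Consider an execution of Protocol~\ref{prot} in which
\begin{itemize}\itemsep0pt
\item[(T1)] Step 2 closes every open packet whose value is in the list of the cell
where it was opened;
\item[(T2)] at most $N$ ticks are false.
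\end{itemize}
Then $\vm\in\cL$.
\end{proposition}

\begin{proof}
Every cell belongs to exactly one packet. Score each packet by comparing what was
sent and received in its cells. Without its last cell, a packet scores less than
$(a+1)\ell$. This is trivial for a packet of one cell. For a longer packet, a
score of at least $(a+1)\ell$ would have put its value in its list before the
last cell was sent, and by (T1) the packet would already have been closed. The
last cell adds at most $\ell$. So \emph{every packet scores less than
$(a+2)\ell$}.

By \eqref{eq:total}, the packets together score at least
$nC-K\ell\ge(NC-1)a^2\ell$. We have $a^2/(a+2)\ge a-2$ and $aC\ge aR+10$. By
\eqref{eq:sizes}, the number of packets is therefore at least
\[
(NC-1)(a-2)\ \ge\ (aC-2)N-a\ \ge\ (aR+8)N-a\ \ge\ d+7N .
\]
In each row at most two packets receive no tick: one cut off by the switch, and
one by the end of the transmission. Hence there are at least $d+5N$ ticks, and in
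particular the switch occurs. A round produces at most $N$ ticks, so fewer than
$d+3N$ precede the switch, and more than $2N$ follow it.

Ticked positions lie in distinct lists, since packets are opened at distinct
cells. By (T2), at least $N$ ticks after the switch are not false, and these mark
points $(\alpha,g(\alpha))$ of the table. So Bob finds $g$. The positions encoded
by $g$ number at least $d+2N$, and by (T2) all but at most $N$ of them are points
$(\alpha,f(\alpha))$. So (A1) returns $f$.
\end{proof}

With full feedback, Alice computes Bob's table herself. Her rule is to tick the
position holding the packet's value as soon as there is one. Then (T1) holds and
no tick is false, so $\vm\in\cL$ always.

\section{Partial feedback setting (Theorem~\ref{thm:part})}\label{sec:part}

We use the standard fingerprints of \cite{KR}. Let $b=\lceil\log_2p\rceil$. A
\emph{fingerprint} of $v\in\{0,\dots,p-1\}$ is a pair $(\pi,\,v\bmod\pi)$, where
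$\pi$ is drawn uniformly from the first $b^2$ primes. These primes are
$\cO(b^2\log b)$, so a fingerprint takes $\cO(\log\log n)$ symbols. A value
$v'\in\{0,\dots,p-1\}$ \emph{matches} the fingerprint if $v'\equiv v\pmod\pi$. A
fixed $v'\ne v$ matches with probability at most $1/b$, because $|v-v'|<2^b$ has
fewer than $b$ prime factors.

\smallskip\noindent\textbf{Feedback.}
After each round $t<K$, Bob sends one fixed-length record for each of the $NK^2$
positions of his table. The record is a freshly drawn fingerprint if the position
is filled, and a blank mark otherwise.

\smallskip\noindent\textbf{Ticking rule.}
For an open packet that was opened at $\alpha$, Alice ticks the first position of
$\Lambda_\alpha$ whose fingerprint is matched by the packet's value, if there is
one. A value always matches its own fingerprint, so (T1) holds.

\smallskip\noindent\textbf{Error probability.}
Fix the message and James's strategy. Call a record \emph{misleading} if it is a
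fingerprint of some $v\in\Lambda_\alpha$, and the packet opened at $\alpha$ exists,
is still open, and has a value $v'\ne v$ that matches it. Distinct false ticks
come from distinct misleading records.

Order the records by the time at which Bob prepares them. The table and the open
packets, and hence $v$ and $v'$, are determined before the prime of a record is
drawn. So, conditionally on the entire past, each record is misleading with
probability at most $1/b$. Any $N$ specified records are thus all misleading with
probability at most $b^{-N}$. There are fewer than $NK^3$ records, so
\begin{equation}\label{eq:error}
\Pr[\text{(T2) fails}]\le\binom{NK^3}{N}b^{-N}
\le\Bigl(\frac{eK^3}{b}\Bigr)^{N}\le2^{-N}=\exp(-\Omega(n/\log n)).
\end{equation}
By Proposition~\ref{prop}, this also bounds $\Pr[\vm\notin\cL]$.

\section{Putting it all together}

The rate is $k/n\ge R$, and the list size and correctness have been established
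in both settings. It remains to count resources.

\smallskip\noindent\textbf{Amount of feedback.}
In Section~\ref{sec:part}, Bob speaks $K-1$ times, at intervals of $N\ell$ channel
uses. He sends $NK^3\cdot\cO(\log\log n)=\cO(n\log\log n/\log n)$ symbols in
total.

\smallskip\noindent\textbf{Time.}
Construction consists of finding the primes and applying Lemma~\ref{lem:inner}.
Maintaining the table takes at most $pNK^2$ tests on strings of length
$\cO(\log n)$. As $\varrho$ is rational, each test amounts to at most $K$
comparisons of rationals of $\cO(\log n)$ bits. The remaining work is base
conversion, polynomial evaluation, fingerprinting, one use of
Lemma~\ref{lem:sudan}, and at most $K^2$ uses of (A1). All of this takes time
$n^{\cO(1)}$.

\smallskip\noindent\textbf{Storage.}
The inner code occupies $pK\ell=\cO(n\log n)$ symbols. Working memory is dominated
by linear systems with $\cO(N)$ equations and unknowns, and by (A2), which recurses
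to depth $d'$ on polynomials with $\cO(N)$ coefficients. Both need $\cO(N^2)$ field
elements, which is $\cO(n^2)$ symbols.

\smallskip
This completes the proofs of Theorems~\ref{thm:full} and~\ref{thm:part}.\qed

\section{Conclusion}

Efficient list-decoding at capacity with vanishing feedback needs only a rateless
inner code, equality tests and ordinary Reed--Solomon decoding. We have not
optimized the constants, and the result is asymptotic: the proof needs $\log n$ to
exceed a polynomial in $1/\eps$. Randomness enters only through Bob's
fingerprints. We do not settle the question, asked in \cite{JMZBJ}, of whether a
deterministic scheme with vanishing feedback exists.

\appendix

\section{A lemma regarding the inner code}

We adapt the greedy potential argument of Guruswami, H\aa stad, Sudan and
Zuckerman \cite{GHSZ}.

\begin{proof}[Proof of Lemma~\ref{lem:inner}]
Fitting is preserved under extension, so it suffices to treat $\vy\in\Q^{K\ell}$.
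Put $\mu=q^\ell/K>1$, and let $\vx$ be uniform in $\Q^{K\ell}$. Since
$\sum_xW(y|x)=1$ for each $y$, every prefix satisfies
$\mathbb{E}\,q^{\sigma(\vx_{1:i\ell},\vy_{1:i\ell})}=1$. By Markov's inequality
and a union bound over $i\in[K]$,
\[
\Pr[\vx\text{ fits }\vy]\le Kq^{-(a+1)\ell}\le\frac1{p\mu}.
\]
Choose the $p$ words $c(v)$ one at a time. Let $\nu(\vy)$ count, with
multiplicity, the words chosen so far that fit $\vy$, and let
$\Phi=\sum_{\vy}\mu^{\nu(\vy)}$. Initially $\Phi=q^{K\ell}$. Adding a uniform word
multiplies each term, in expectation, by at most $1+(\mu-1)/(p\mu)\le1+1/p$. We
add a word that minimizes the new $\Phi$, so at the end $\Phi\le e\,q^{K\ell}$. On
the other hand, for large $n$,
\[
\mu^{K+1}=q^{K\ell}\cdot q^{\ell}/K^{K+1}>e\,q^{K\ell}.
\]
Hence $\nu(\vy)\le K$ for all $\vy$. Each step searches over all words and sums
over all $\vy$, recomputing $\nu(\vy)$ from the words already chosen. Since
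$q^{K\ell}\le q^Kp^a$, the total time is $n^{\cO(a)}=n^{\cO(1/\eps)}$.
\end{proof}

\section{A lemma regarding curve fitting}

This is Sudan's argument \cite{Sudan}, written out for our parameters.

\begin{proof}[Proof of Lemma~\ref{lem:sudan}]
Consider polynomials $Q\in\F[X,Y]$ with $\deg_XQ<N-K^2d'$ and $\deg_YQ\le K^2$.
Because $d'=o(N)$, they have $(K^2+1)(N-K^2d')>NK^2$ coefficients. Gaussian
elimination therefore finds a nonzero such $Q$ that vanishes at all the given
points. If $g$ has degree $<d'$ and passes through $N$ of the points, then
$Q(X,g(X))$ has degree $<N$ and at least $N$ roots, so it is zero. Thus $g$ is a
root of $Q$, viewed as a polynomial in $Y$ over the integral domain $\F[X]$. There
are at most $K^2$ such roots. We find those of degree $<d'$ by (A2), and keep the
ones that pass through at least $N$ of the points.
\end{proof}

\end{document}
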